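\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\convex}{convex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
Rinc\'on proved that every local tropical linear space is homeomorphic to Euclidean space, through an explicit piecewise linear map. We give a short proof of this theorem directly from the tropical Pl\"ucker relations. The relations are used once, in a lemma whose proof interchanges two minima, and no other result about valuated matroids is needed. We then recover by elementary arguments the duality between local tropical linear spaces and mixed subdivisions, the tight bounds on their $f$-vectors, and the $f$-vector conjecture for conical tropical linear spaces.
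\end{abstract}

\title{\textsf{Local tropical linear spaces from a single interchange of minima}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A tropical linear space is a polyhedral complex built from a valuated matroid \cite{DW92}, much as a linear subspace is built from its Pl\"ucker coordinates. Speyer developed the combinatorics of these complexes in \cite{Spe}, where he proposed the following bound. We call a face \emph{bounded} if its image in $\R^n/\R(1,\dotsc,1)$ is bounded.

\begin{conjecture}[The $f$-vector conjecture \cite{Spe}]\label{conj}
The number of bounded $i$-dimensional faces in a tropical linear space of dimension $m$ in $\R^n$ does not exceed $\binom{n-i-1}{i-1}\binom{n-2i}{m-i}$.
\end{conjecture}

In \cite{Rin}, Rinc\'on covered a tropical linear space $L$ by subcomplexes $L_B$, one for each basis $B$ of its matroid. His main theorem \cite[Theorem 2.6]{Rin} says that an explicit piecewise linear map $f_B$ is a homeomorphism from $\R^m$ onto $L_B$. This extends a result of Feichtner and Sturmfels on Bergman fans \cite{FS}. He also determined the possible face posets of $L_B$, bounded its face numbers, and deduced Conjecture \ref{conj} for the class of conical spaces. Local tropical linear spaces have since appeared in the study of buildings \cite{BKKUV}.

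The work in the main theorem lies in proving two facts about a point $v=f_B(x)$:
\begin{enumerate}
\item[(i)] the basis $B$ has maximal $v$-weight;
\item[(ii)] the point $v$ lies in $L$.
\end{enumerate}
In \cite{Rin}, (i) is proved by a basis exchange argument, which amounts to the local optimality criterion for valuated matroids (see \cite{DW90} and \cite[Section 5.2]{Mur}). Then (ii) is deduced from (i) by a minimal counterexample argument that rests on the circuit elimination theorem of Murota and Tamura \cite{MT}. When all Pl\"ucker coordinates are finite, one can instead deduce (ii) from (i) and Speyer's looplessness criterion \cite[Proposition 2.3]{Spe}. The shortest route that we can assemble from the literature obtains (ii) from two known facts: valuated cocircuits satisfy the equations of $L$, and these equations are preserved by tropical linear combinations (see \cite{MT, Ham}). That route still needs the exchange argument for (i).

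In this paper we get (i) and (ii) from the same computation. Substituting $f_B(x)$ into an equation of $L$ gives a double minimum, and taking it in the other order turns it into a Pl\"ucker relation. This much is the computation behind the cocircuit description just mentioned. What we add is the observation that it also locates a minimizing index \emph{outside $B$}, and that this gives (i) at once. Circuit elimination, the looplessness criterion and local optimality are not needed, and the last two come out as corollaries.

Section \ref{seclocal} contains the whole proof of the main theorem. The remaining sections show that the other theorems of \cite{Rin} also have direct proofs. In Section \ref{secmixed} we obtain the duality with mixed subdivisions without the Cayley trick, and the face numbers by counting integer points in normal cones. In Section \ref{secconical} we treat conical spaces with an alternating path argument, in place of Speyer's bound on the number of facets of a matroid subdivision.

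\section{Local tropical linear spaces}\label{seclocal}

In this section we recall the definitions and prove the main theorem.

Let $m\le n$ be positive integers, and write $[n]:=\{1,\dotsc,n\}$ and $\T:=\R\cup\{\infty\}$. A vector $p\in\T^{\binom{[n]}{m}}$ with at least one finite coordinate is a \textbf{tropical Pl\"ucker vector} if, whenever $S,T\subseteq[n]$ have sizes $m-1$ and $m+1$, the minimum
\begin{equation}\label{eqplucker}
\min_{i\in T\setminus S}\,(p_{S\cup i}+p_{T-i})
\end{equation}
is infinite or is attained at least twice. The sets $A$ with $p_A<\infty$ are the \textbf{bases} of the underlying matroid $M$. We put $p_X:=\infty$ when $|X|\ne m$.

The \textbf{tropical linear space} $L(p)$ is the set of $v\in\R^n$ such that, for each $T\subseteq[n]$ of size $m+1$, the minimum
\begin{equation}\label{eqcircuit}
\min_{i\in T}\,(p_{T-i}+v_i)
\end{equation}
is infinite or is attained at least twice. We only consider points with real coordinates, since local tropical linear spaces consist of such points. If $M$ has a loop $j$ and $B$ is a basis, then \eqref{eqcircuit} has exactly one finite term for $T=B\cup j$, so $L(p)$ is empty. We therefore assume that $M$ has no loops.

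\begin{definition}[\cite{Rin}]
The \textbf{$v$-weight} of an $m$-set $A$ is $w(v,A):=-p_A+\sum_{i\in A}v_i$. Let $M_v$ be the collection of bases of maximal $v$-weight. For a basis $B$, put $\Sigma_B:=\{v\in\R^n\mid B\in M_v\}$. The \textbf{local tropical linear space} around $B$ is $L(p)_B:=L(p)\cap\Sigma_B$.
\end{definition}

Since $w(v,T-i)=\sum_{k\in T}v_k-(p_{T-i}+v_i)$, an index $i$ attains the minimum \eqref{eqcircuit} exactly when $T-i$ has the largest $v$-weight among the $m$-subsets of $T$.

Fix a basis $B$, put $N:=[n]\setminus B$, and define $f_B:\R^B\to\R^n$ by
\begin{equation}\label{eqmap}
f_B(x)_i:=\min_{b\in B}\,\bigl(x_b+p_{(B-b)\cup i}-p_B\bigr)\qquad(i\in[n]).
\end{equation}
For $i\in B$ the only finite term is the one with $b=i$, so $f_B(x)_i=x_i$. For $i\in N$ the finite terms are indexed by $C(i,B)-i$, where $C(i,B)$ is the fundamental circuit of $i$ over $B$. This set is nonempty because $i$ is not a loop. Thus $f_B$ is the map of \cite[Theorem 2.6]{Rin}.

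\begin{lemma}\label{key}
Let $v=f_B(x)$ and $|T|=m+1$. If the minimum \eqref{eqcircuit} is finite, then it is attained at least twice, and at least once outside $B$.
\end{lemma}

\begin{proof}
Substituting \eqref{eqmap} and interchanging the minima gives
\[
\min_{i\in T}\,(p_{T-i}+v_i)=\min_{b\in B}\Bigl(x_b-p_B+\min_{i\in T}\,\bigl(p_{(B-b)\cup i}+p_{T-i}\bigr)\Bigr).
\]
Fix $b$ attaining the outer minimum on the right. The inner minimum is \eqref{eqplucker} with $S=B-b$, so it is attained at two indices of $T\setminus(B-b)$. Both indices attain the minimum on the left, and at least one of them differs from $b$ and hence lies outside $B$.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.6]{Rin}}]\label{main}
The map $f_B$ is a piecewise linear homeomorphism from $\R^B\cong\R^m$ onto $L(p)_B$. Its inverse is the coordinate projection $v\mapsto v|_B$.
\end{theorem}

\begin{proof}
Let $v=f_B(x)$. Lemma \ref{key} shows that $v\in L(p)$. If $A\ne B$ is a basis, choose $b\in B\setminus A$ and apply the lemma to $T=A\cup b$. It gives $i\in A\setminus B$ with $w(v,T-i)\ge w(v,A)$. The basis $T-i$ has one more element of $B$ than $A$ has, so repeating this step leads to $B$ without lowering the weight. Hence $v\in\Sigma_B$.

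Conversely, let $v\in L(p)_B$ and $j\in N$, and take $T=B\cup j$. The minimum \eqref{eqcircuit} is attained at $j$ because $v\in\Sigma_B$, and at an element of $B$ as well because $v\in L(p)$. Therefore $p_B+v_j=\min_{b\in B}(p_{(B-b)\cup j}+v_b)$, which says that $v=f_B(v|_B)$.

Since also $f_B(x)|_B=x$, the continuous piecewise linear maps $f_B$ and $v\mapsto v|_B$ are inverse bijections between $\R^B$ and $L(p)_B$.
\end{proof}

\begin{example}
Take $m=2$, $n=4$, $p_{12}=p_{34}=1$, and all other coordinates of $p$ equal to $0$, as in \cite[Example 2.3]{Rin}. For $B=\{1,4\}$ we have
\[
f_B(x_1,x_4)=\bigl(x_1,\ \min(x_1,x_4+1),\ \min(x_1+1,x_4),\ x_4\bigr).
\]
Let $T=\{1,2,3\}$. If $x_1<x_4+1$, the proof of Lemma \ref{key} selects $b=1$, and \eqref{eqcircuit} is attained at $1$ and $2$. If $x_1>x_4+1$, it selects $b=4$, and \eqref{eqcircuit} is attained at $2$ and $3$.\hfill$\diamondsuit$
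\end{example}

The two criteria mentioned in the introduction now follow. Define a matrix $V\in\T^{B\times N}$ by
\begin{equation}\label{eqV}
V_{bj}:=p_{(B-b)\cup j}-p_B.
\end{equation}

\begin{corollary}\label{criteria}
We have
\[
\Sigma_B=\{v\in\R^n\mid v_j-v_b\le V_{bj}\text{ for all }b\in B,\ j\in N\}.
\]
For $v\in\Sigma_B$ the following are equivalent:
\begin{enumerate}
\item[(a)] $v\in L(p)$;
\item[(b)] for each $j\in N$ there is $b\in B$ with $v_j-v_b=V_{bj}$;
\item[(c)] each element of $[n]$ belongs to some member of $M_v$.
\end{enumerate}
\end{corollary}

\begin{proof}
The inequalities hold on $\Sigma_B$ because $w(v,(B-b)\cup j)-w(v,B)=v_j-v_b-V_{bj}$. A vector $v$ satisfying them is obtained from $f_B(v|_B)\in\Sigma_B$ by lowering coordinates in $N$. This leaves the weight of $B$ unchanged and raises no other weight, so $v\in\Sigma_B$.

For $v\in\Sigma_B$, condition (b) says that $v=f_B(v|_B)$, so it is equivalent to (a) by Theorem \ref{main}. It implies (c), since $(B-b)\cup j\in M_v$ whenever $v_j-v_b=V_{bj}$. If (b) fails for $j$, then $v+\varepsilon e_j\in\Sigma_B$ for small $\varepsilon>0$, so no member of $M_v$ contains $j$.
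\end{proof}

Every $v\in\R^n$ lies in some $\Sigma_B$, so (a) and (c) are equivalent for all $v\in\R^n$.

\section{Mixed subdivisions and face numbers}\label{secmixed}

In this section we read off the combinatorics of $L(p)_B$ from Corollary \ref{criteria}. From now on we assume $m<n$, and all faces are nonempty. We use two standard facts about a nonempty polyhedron given by linear inequalities (see \cite[Chapters 7 and 8]{Sch}).
\begin{enumerate}
\item[(P1)] The affine span of a face is cut out by the inequalities that are tight on it, taken as equations. The minimal faces are translates of the lineality space.
\item[(P2)] A linear function that is bounded above attains its maximum. It does so exactly on the face $F$ if and only if it is a combination, with strictly positive coefficients, of the left-hand sides of the inequalities that are tight on $F$.
\end{enumerate}

Let $V\in\T^{B\times N}$ be any matrix with a finite entry in each column, and put
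\[
P(V):=\{v\in\R^n\mid v_j-v_b\le V_{bj}\text{ for all }b\in B,\ j\in N\}.
\]
This polyhedron and its relation to mixed subdivisions go back to Develin and Sturmfels \cite{DS}; see \cite[Proposition 4.1]{FR} for matrices with infinite entries. For a face $F$ of $P(V)$, let $G(F)$ be the bipartite graph on $[n]$ whose edges $(b,j)$ index the inequalities that are tight on $F$. We have $F\subseteq F'$ if and only if $G(F)\supseteq G(F')$. By (P1), the dimension of $F$ is the number of connected components of $G(F)$. Let $\K(V)$ be the complex of those faces $F$ for which no vertex in $N$ is isolated in $G(F)$.

The relatively open cells of $L(p)$ are the sets on which $M_v$ is constant. The polyhedron $\Sigma_B$ is defined by the inequalities $w(v,A)\le w(v,B)$, and $M_v$ records which of them are tight, so the faces of $L(p)_B$ are the faces of $\Sigma_B$ that lie in $L(p)$. Corollary \ref{criteria} therefore gives
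\begin{equation}\label{eqK}
L(p)_B=\K(V)
\end{equation}
as polyhedral complexes, where $V$ is the matrix \eqref{eqV}.

Every matrix $V$ as above occurs in \eqref{eqK}. Consider the $B\times[n]$ matrix that is the identity in the columns $B$ and has entries $t^{V_{bj}}$ in the columns $N$, where $t^\infty:=0$. Its maximal minors are finite sums of real powers of $t$. Let $p_A$ be the lowest exponent in the minor with columns $A$, or $\infty$ if that minor vanishes. In each classical Pl\"ucker relation the lowest order terms must cancel, so $p$ is a tropical Pl\"ucker vector. It satisfies $p_B=0$ and $p_{(B-b)\cup j}=V_{bj}$.

For a nonempty set $I\subseteq B$, let $\Delta_I:=\convex\{e_b\mid b\in I\}\subseteq\R^B$. Given such sets $I_j$ for $j\in N$, lift the vertex $e_b$ of $\Delta_{I_j}$ to a real height $V_{bj}$, and put $V_{bj}:=\infty$ for $b\notin I_j$. The lower faces of the Minkowski sum of the lifted simplices project to a subdivision of $\sum_j\Delta_{I_j}$. The subdivisions obtained in this way are the \textbf{coherent mixed subdivisions}.

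\begin{theorem}[{\cite[Theorem 3.3]{Rin}}]\label{dual}
Up to isomorphism, the face posets of $m$-dimensional local tropical linear spaces in $\R^n$ are exactly the duals of the face posets of coherent mixed subdivisions of sums $\sum_{j=1}^{n-m}\Delta_{I_j}$ with $\emptyset\ne I_j\subseteq[m]$.
\end{theorem}

\begin{proof}
Both kinds of object are described by matrices $V$ as above, so it suffices to compare $\K(V)$ with the mixed subdivision given by the same $V$. For $x\in\R^B$, let $J_j(x)$ be the set of $b$ minimizing $x_b+V_{bj}$. The lower face that minimizes $(x,1)$ projects to the cell $\sum_j\Delta_{J_j(x)}$. The cells thus correspond to the tuples $(J_j(x))_{j\in N}$, ordered by inclusion in each entry. The points of $\K(V)$ are the points $f_B(x)$, and $J_j(x)$ is the set of neighbors of $j$ in the graph of the smallest face containing $f_B(x)$. So the faces of $\K(V)$ correspond to the same tuples, in the reverse order.
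\end{proof}

We now turn to face numbers.

\begin{proposition}[{\cite[Proposition 3.4]{Rin}}]\label{bounds}
For $1\le i\le m$, an $m$-dimensional local tropical linear space in $\R^n$ has at most
\begin{equation}\label{eqall}
\binom{n-i-1}{m-i}\binom{n-1}{i-1}
\end{equation}
faces of dimension $i$, and at most
\begin{equation}\label{eqbounded}
\binom{n-i-1}{m-i}\binom{n-m-1}{i-1}=\binom{n-i-1}{i-1}\binom{n-2i}{m-i}
\end{equation}
bounded faces of dimension $i$. For each $m$ and $n$, some local tropical linear space attains all of these bounds simultaneously.
\end{proposition}

Call a face $F$ of $\K(V)$ \textbf{full} if $G(F)$ has no isolated vertex. Call $V$ \textbf{generic} if its entries are finite and their alternating sum around each cycle of the complete bipartite graph on $B$ and $N$ is nonzero. For generic $V$ every $G(F)$ is a forest, since the equations along a cycle of $G(F)$ would force its alternating sum to vanish.

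\begin{proof}[Proof of Proposition \ref{bounds}]
A bounded face $F$ of $\K(V)$ is full, because if $b\in B$ is isolated then $F+\R_{\ge0}\,e_b\subseteq F$. The converse holds when $V$ is finite, say with $|V_{bj}|\le C$. Indeed, on a full face each $v_j$ with $j\in N$ is within $C$ of $\min_{b\in B}v_b$, and each $v_b$ is within $C$ of some such $v_j$.

By Lemma \ref{perturb} below, the numbers of faces and of full faces of $\K(V)$ in each dimension are at most the corresponding numbers for a generic matrix. By Lemma \ref{count}, the latter are \eqref{eqall} and \eqref{eqbounded}. For a generic matrix the full faces are the bounded ones, so all the bounds are attained.
\end{proof}

\begin{lemma}\label{perturb}
For each $V$ there are a generic matrix $V'$ and an injection $F\mapsto F'$, from the faces of $P(V)$ to those of $P(V')$, such that $G(F)$ and $G(F')$ induce the same partition of $[n]$ into connected components.
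\end{lemma}

\begin{proof}
Pick a point $v^F$ in the relative interior of each face $F$. Obtain $U$ from $V$ by replacing the infinite entries with a real number larger than all the differences $v^F_j-v^F_b$. Fix a generic matrix $W$. Then $V':=U+\varepsilon W$ is generic for all small $\varepsilon>0$.

Given $F$, pick $u$ in a minimal face of the nonempty polyhedron
\[
\{u\in\R^n\mid u_j-u_b\le W_{bj}\text{ for all }(b,j)\in G(F)\},
\]
and let $H\subseteq G(F)$ consist of the edges that are tight at $u$. By (P1), a vector is constant on the components of $H$ exactly when it is constant on those of $G(F)$, so the two graphs have the same components. For small $\varepsilon$, the point $v^F+\varepsilon u$ lies in $P(V')$ and its tight edges are exactly those of $H$. Let $F'$ be the face with graph $H$. There are finitely many faces, so one $\varepsilon$ serves for all of them. Finally, the equations $v_j-v_b=V_{bj}$ for $(b,j)\in H$ cut out the affine span of $F$, so $F'$ determines $F$.
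\end{proof}

The numbers in the next lemma are known from \cite[Corollary 25]{DS} and \cite[Lemma 3.5]{Rin}. Our proof applies the standard method of reading the face numbers of a unimodular triangulation from a count of lattice points \cite{Sta}.

\begin{lemma}\label{count}
If $V$ is generic, the number of $i$-dimensional faces of $\K(V)$ is \eqref{eqall}, and the number of full ones is \eqref{eqbounded}.
\end{lemma}

\begin{proof}
Fix an integer $d\ge0$, and let $\alpha\in\Z_{\ge0}^B$ and $\beta\in\Z_{\ge0}^N$ both have coordinate sum $d+1$. The function
\[
\sum_{j\in N}\beta_jv_j-\sum_{b\in B}\alpha_bv_b=\sum_{b,j}\frac{\alpha_b\beta_j}{d+1}\,(v_j-v_b)
\]
is bounded above on $P(V)$. By (P2), there is exactly one face $F$ such that the edges of $G(F)$ can be given positive real labels whose sum is $\alpha_b$ at each $b\in B$ and $\beta_j$ at each $j\in N$. As $G(F)$ is a forest, the labels can be computed by removing leaves one at a time, so they are unique and integral. Hence the pairs $(\alpha,\beta)$ are in bijection with the faces $F$ of $P(V)$ equipped with positive integer edge labels of total $d+1$.

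If $\dim F=i$, then $G(F)$ has $n-i$ edges and admits $\binom{d}{n-i-1}$ such labelings. The face lies in $\K(V)$ exactly when $\beta$ has no zero coordinate, and it is full exactly when neither $\alpha$ nor $\beta$ has one. Write $s:=n-m$, and let $g_i$ and $g_i^\circ$ be the numbers of faces and of full faces of dimension $i$ in $\K(V)$. Counting the pairs $(\alpha,\beta)$ gives
\begin{align*}
\sum_i g_i\binom{d}{n-i-1}&=\binom{d+m}{m-1}\binom{d}{s-1},\\
\sum_i g_i^\circ\binom{d}{n-i-1}&=\binom{d}{m-1}\binom{d}{s-1}.
\end{align*}
On the other hand, Vandermonde's identity gives, as polynomials in $d$,
\begin{align*}
\binom{d+c}{m-1}\binom{d}{s-1}
&=\sum_{i=1}^m\binom{c+s-1}{i-1}\binom{d-s+1}{m-i}\binom{d}{s-1}\\
&=\sum_{i=1}^m\binom{c+s-1}{i-1}\binom{n-i-1}{m-i}\binom{d}{n-i-1}.
\end{align*}
The polynomials $\binom{d}{k}$ are linearly independent, so the result follows by taking $c=m$ and $c=0$.
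\end{proof}

\section{Conical tropical linear spaces}\label{secconical}

In this section we prove Conjecture \ref{conj} for conical tropical linear spaces. We first recall their definition.

Let $V\in\T^{B\times N}$, and let $\Lambda$ be the bipartite graph whose edges are the pairs $(b,j)$ with $V_{bj}<\infty$. For a matching $\lambda$ in $\Lambda$, possibly empty, let $A(\lambda)$ be the set obtained from $B$ by deleting the covered vertices of $B$ and adding the covered vertices of $N$. Define
\[
(\tau_V)_A:=\min\Bigl\{\sum_{(b,j)\in\lambda}V_{bj}\ \Bigm|\ A(\lambda)=A\Bigr\}.
\]
These numbers are the tropical maximal minors of $V$ augmented by a tropical identity matrix \cite{HJS,Rin}. They form a tropical Pl\"ucker vector, as one sees from the construction after \eqref{eqK} by multiplying each $t^{V_{bj}}$ by its own indeterminate.

The regular subdivision $\D_p$ induced by $p$ has as its cells the polytopes $\convex\{e_A\mid A\in M_v\}$ for $v\in\R^n$, where $e_A:=\sum_{i\in A}e_i$. The space $L(p)$ is \textbf{conical} if $\D_p=\D_{\tau_V}$ for some $B$ and $V$.

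The following argument is a weighted form of de Caen's proof of K\H{o}nig's theorem \cite{dC}.

\begin{proposition}\label{matching}
Let $p=\tau_V$ and $v\in\R^n$. If $B\notin M_v$, then there is an edge $(b,j)$ of $\Lambda$ such that $b$ belongs to no member of $M_v$ or $j$ belongs to every member of $M_v$.
\end{proposition}

\begin{proof}
Give each edge $(b,j)$ the cost $V_{bj}+v_b-v_j$. Then $w(v,B)-w(v,A)$ is the least cost of a matching $\lambda$ with $A(\lambda)=A$. So $M_v$ consists of the sets $A(\lambda)$ for which $\lambda$ has minimum cost among all matchings; call these matchings optimal. Since $B\notin M_v$, the empty matching is not optimal, and some edge $(b,j)$ has negative cost. We must show that $b$ is covered by every optimal matching or that $j$ is.

Suppose instead that $\lambda$ and $\lambda'$ are optimal, $\lambda$ misses $b$, and $\lambda'$ misses $j$. The component of $j$ in $\lambda\cup\lambda'$ is an alternating path starting at $j$, possibly with no edges. It enters each of its vertices in $B$ through an edge of $\lambda$, so it avoids $b$. Exchanging the edges of $\lambda$ and $\lambda'$ along this path gives two matchings with the same total cost as before, so both are optimal. The one obtained from $\lambda$ misses both $b$ and $j$. Adding the edge $(b,j)$ to it lowers its cost, which is a contradiction.
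\end{proof}

Both $B$ and $(B-b)\cup j$ are bases of $\tau_V$, so the equations $y_b=0$ and $y_j=1$ define proper faces of its matroid polytope. Proposition \ref{matching} thus shows that every interior cell of $\D_{\tau_V}$ contains $e_B$. This is the fact underlying \cite[Theorem 7]{HJS} and \cite[Proposition 4.1]{Rin}. A related description of the bounded part of an arbitrary Stiefel tropical linear space is given in \cite{FR}.

\begin{theorem}[{\cite[Theorem 4.3]{Rin}}]
Conjecture \ref{conj} holds for conical tropical linear spaces.
\end{theorem}

\begin{proof}
Suppose $\D_p=\D_{\tau_V}$, and let $v$ lie in a bounded face of $L(p)$. By Corollary \ref{criteria}, every element of $[n]$ belongs to some member of $M_v$. No element $k$ belongs to all members, since otherwise $M_{v+re_k}=M_v$ for all $r\ge0$ and the face would be unbounded. The collection $M_v$ is also the vertex set of a cell of $\D_{\tau_V}$, so Proposition \ref{matching} gives $B\in M_v$. All bounded faces of $L(p)$ therefore lie in $L(p)_B$, and Proposition \ref{bounds} applies.
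\end{proof}

\end{document}
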